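# Deviations from separability in space-time functional processes: sharp limit theorems and uniformly valid inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Dierickx and Kutta constructed pivotal confidence intervals for the distance between a space-time covariance operator and a separable approximation. Their theory rests on an invariance principle in the trace class. It requires $\phi$-mixing, a summability condition that excludes Brownian motion, a unique optimal approximation and a positive asymptotic variance. We improve it in three ways.

First, we give a criterion for the trace-class invariance principle that is sufficient under logarithmic $\rho$-mixing. It is also necessary under a non-degeneracy condition satisfied by all independent data. For independent Gaussian data with covariance eigenvalues $\mu_j$ it reads $\sum_j\sqrt j\,\mu_j<\infty$. Second, we prove the pivotal limit theorem with fourth moments in place of the summability condition, even where the invariance principle fails. Third, we construct an interval for the distance to the optimal approximation that needs neither uniqueness nor a positive variance of the estimated distance. It is asymptotically valid uniformly over large classes, including all independent Gaussian samples, and its length has optimal order. In regular cases it equals the earlier interval with probability tending to one.

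## 1 Introduction

The covariance of a random surface depends on four arguments, and large data sets make it expensive to store or invert. Practitioners therefore often replace it by a *separable* operator, the product of a spatial and a temporal factor (Genton, 2007). Tests of this assumption for functional data were developed by Aston et al. (2017) and Bagchi and Dette (2020), among others.

Exact separability is seldom plausible, so Dette, Dierickx and Kutta (2020), henceforth DDK, proposed to estimate the size of the deviation instead. Their main result, Theorem 3.8, shows that self-normalized estimators of three deviation measures have a pivotal limit. It is derived from an invariance principle in trace norm (their Theorem 3.3), which assumes that

$$\sum_j\big(\mathbb E\langle X_1,e_j\rangle^4\big)^{1/4}<\infty\quad\text{for some orthonormal basis }(e_j).\tag{1.1}$$

This condition goes back to Mas (2006) and is also used by Aston et al. (2017) and Masak and Panaretos (2023). It forces the square root of the covariance to be trace class, which rules out Brownian motion and the Brownian sheet.

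Later work has extended the setting. Van Delft and Dette (2024) give sufficient conditions for trace-class invariance principles for spectral estimators of nonstationary series. Masak et al. (2023) estimate separable expansions. Bai et al. (2026) study deviation measures for stationary random fields, with separate limit theorems for the separable and inseparable cases. Self-normalization has been adapted to tests for functional parameters by sample splitting (Zhang and Shao, 2026) and to suprema by smoothing (Bastian, 2026). To our knowledge, this literature contains neither a sharp replacement for (1.1) nor an interval that is valid uniformly across separable operators and operators with several optimal approximations. We provide both.

The proofs use three ideas.

First, a weighted Hilbert–Schmidt norm reduces the trace-class problem to a Hilbert space problem without loss (Theorem 3.2). For independent data an abstract criterion is classical. The trace class has cotype 2 (Tomczak-Jaegermann, 1974), so the central limit theorem holds exactly for pregaussian laws (Chobanyan and Tarieladze, 1977). Gaussian series in this space are described by the Khintchine inequality of Lust-Piquard and Pisier (1991). Our contribution is a form of the criterion that yields the invariance principle for dependent data and an explicit eigenvalue threshold.

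Second, the deviation measures depend only on the operator, its trace and its two partial traces. Together these form a mean in a Hilbert space, so no trace-norm theory is needed for the pivot (Theorem 3.4).

Third, a perturbation bound valid for every spectral gap lets the data indicate when linearization is unreliable (Theorem 3.6).

Section 2 fixes notation and Section 3 states the results. Section 4 gives examples, including one where the interval of DDK fails. Proofs are collected in the Appendix.

## 2 Separability and the trace norm in Hilbert spaces

### 2.1 Operators and weighted norms

Let $H=H_1\otimes H_2$, where $H_1,H_2$ are real separable Hilbert spaces. We write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the trace, Hilbert–Schmidt and operator norms. The spaces of trace-class, Hilbert–Schmidt and symmetric Hilbert–Schmidt operators are $\mathcal S_1,\mathcal S_2,\mathcal S_2^{\rm sym}$.

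A *weight system* $d$ consists of an orthonormal basis $(e_j)$ of $H$ and numbers $d_j>0$ with $\sum_jd_j\le1$. For $A\in\mathcal S_2^{\rm sym}$ and a random element $Y$ of this space, define

$$\|A\|_d^2=\sum_{j,k}\frac{2\langle Ae_j,e_k\rangle^2}{d_j+d_k},\qquad \kappa(Y)=\inf_d\big(\mathbb E\|Y\|_d^2\big)^{1/2}\in[0,\infty].$$

**Proposition 2.1.** *We have $\|A\|_1\le\|A\|_d$ for every weight system $d$. If $G$ is a centred Gaussian element of $\mathcal S_2^{\rm sym}$, then*

$$\kappa(G)/\sqrt3\le\mathbb E\|G\|_1\le\kappa(G),$$

*and $\kappa(G)=\infty$ implies $\|G\|_1=\infty$ almost surely.*

The first inequality is known in quantum information theory (Temme et al., 2010). The lower bound is a version of the noncommutative Khintchine inequality, which we prove by the truncation method of Haagerup and Musat (2007).

### 2.2 Measures of separability

The partial traces are the bounded linear maps on $\mathcal S_1$ with ${\rm Tr}_1[L_1\otimes L_2]={\rm Tr}[L_1]L_2$ and ${\rm Tr}_2[L_1\otimes L_2]={\rm Tr}[L_2]L_1$.

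Let $\Pi$ be the Hilbert–Schmidt isometry that sends $L_1\otimes L_2$ to the rank-one operator $\langle L_2,\cdot\rangle L_1$. Let $\gamma_1(L)\ge\gamma_2(L)\ge\dots$ be the singular values of $\Pi[L]$. For a fixed $\Delta\in\mathcal S_2(H_2)$, the measures of DDK are

$$M^{\rm tr}[L]=\Big\|L-\frac{{\rm Tr}_2[L]\otimes{\rm Tr}_1[L]}{{\rm Tr}[L]}\Big\|_2^2,\qquad M^{\rm prod}[L]=\|L\|_2^2-\frac{\|\Pi[L]^*\Pi[L]\Delta\|_2^2}{\|\Pi[L]\Delta\|_2^2},$$

$$M^{\rm opt}[L]=\min_{L_1,L_2}\|L-L_1\otimes L_2\|_2^2=\|L\|_2^2-\gamma_1(L)^2 .$$

Their relative versions are $M^{\rm x}_{\rm rel}[L]=M^{\rm x}[L]/\|L\|_2^2$. For $L\neq0$, the optimal separable approximation $L^{\rm opt}$ is unique exactly when $\gamma_1(L)>\gamma_2(L)$.

## 3 Statistical inference

### 3.1 Space-time data

We observe $X_1,\dots,X_n$ from an $H$-valued series $(X_i)_{i\in\mathbb Z}$. Let $\rho(k)$ be the maximal correlation between square integrable functions of $(X_i)_{i\le0}$ and of $(X_i)_{i\ge k}$.

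**Assumption 3.1.** The series is strictly stationary and centred, $\mathbb E\|X_1\|^4<\infty$, and $\sum_k\rho(2^k)<\infty$.

Since $\rho(k)\le2\sqrt{\phi(k)}$, this follows from the assumptions of DDK. It also admits Gaussian autoregressions, whereas a $\phi$-mixing Gaussian sequence is finitely dependent (Ibragimov and Linnik, 1971, Chapter 17).

Put $C=\mathbb E[X_1\otimes X_1]$ and $Z_i=X_i\otimes X_i-C$. Define $\hat C_n(k/n)=n^{-1}\sum_{i\le k}X_i\otimes X_i$, interpolate linearly to $\lambda\in[0,1]$, and write $\hat C_n=\hat C_n(1)$.

By Lemma A.2 below, $\sqrt n(\hat C_n-C)$ has a centred Gaussian limit $G$ in $\mathcal S_2^{\rm sym}$. Some statements use the following non-degeneracy condition: for some $c>0$,

$$\mathbb E\langle G,A\rangle^2\ge c\,\mathbb E\langle Z_1,A\rangle^2\quad\text{for all }A\in\mathcal S_2.\tag{3.1}$$

It holds with $c=1$ for independent data. It also holds with $c=1$ for Gaussian autoregressions with a scalar coefficient, because the autocovariances of $\langle Z_i,A\rangle$ are then nonnegative.

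### 3.2 Weak convergence in the trace class

Let $\mathbb B_G$ denote the Brownian motion with $\mathbb B_G(1)$ distributed as $G$.

**Theorem 3.2.** *Suppose Assumption 3.1 holds.*

*(i) If $\kappa(Z_1)<\infty$, then*

$$\{\sqrt n(\hat C_n(\lambda)-\lambda C)\}_{\lambda\in[0,1]}\xrightarrow{d}\mathbb B_G\quad\text{in }\mathcal C([0,1],\mathcal S_1).\tag{3.2}$$

*(ii) If $\kappa(G)=\infty$, then $\sqrt n\|\hat C_n-C\|_1\to\infty$ in probability.*

*(iii) Under (3.1), the invariance principle (3.2) holds if and only if $\kappa(Z_1)<\infty$. Otherwise the divergence in (ii) occurs.*

The criterion can be checked through moments of the scores.

**Corollary 3.3.** *Suppose Assumption 3.1 holds.*

*(i) The convergence (3.2) holds if, for some orthonormal basis,*

$$\sum_j\sqrt j\,\big(\mathbb E\langle X_1,e_j\rangle^4\big)^{1/2}<\infty.\tag{3.3}$$

*(ii) Let $X_1=\sum_j\sqrt{\mu_j}\,\eta_je_j$, where $(e_j)$ is an orthonormal basis and $\mu_1\ge\mu_2\ge\dots$. Let the $\eta_j$ be independent and centred, with variance one and $\mathbb E\eta_j^4\le m_4$. Then*

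$$\tfrac12\sum_{j\ge2}\sqrt j\,\mu_j\le\kappa(Z_1)\le\sqrt{8m_4}\sum_{j\ge1}\sqrt j\,\mu_j .$$

*In particular, under (3.1), the convergence (3.2) holds if and only if $\sum_j\sqrt j\,\mu_j<\infty$.*

Under (1.1), the basis can be ordered so that the terms of (1.1) are $O(1/j)$. The terms of (3.3) are then $O(j^{-3/2})$. Hence part (i) contains Theorem 3.3 of DDK.

### 3.3 Pivotal measures under fourth moments

Let $\nu$ be a probability measure on a compact interval $I\subset(0,1]$ with $\nu(\{1\})<1$. Write $\|\cdot\|_\nu$ for the $L^2(\nu)$-norm in the variable $\lambda$. The normalizers of DDK, which follow Dette et al. (2020), are

$$\hat V^{\rm x}_n=\big\|M^{\rm x}[\hat C_n(\lambda)]-\lambda^2M^{\rm x}[\hat C_n]\big\|_\nu,\qquad \hat V^{\rm x}_{{\rm rel},n}=\big\|\lambda^2\big(M^{\rm x}_{\rm rel}[\hat C_n(\lambda)]-M^{\rm x}_{\rm rel}[\hat C_n]\big)\big\|_\nu .$$

For a standard Brownian motion $\mathbb B$, put

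$$V=\|\lambda(\mathbb B(\lambda)-\lambda\mathbb B(1))\|_\nu,\qquad W=\mathbb B(1)/V.$$

The variable $V$ is almost surely positive and independent of $\mathbb B(1)$. So $W$ has a continuous symmetric law.

**Theorem 3.4.** *Suppose Assumption 3.1 holds and $C\ne0$. Let ${\rm x}\in\{{\rm tr},{\rm prod},{\rm opt}\}$. Assume $\Pi[C]\Delta\neq0$ if ${\rm x}={\rm prod}$, and $\gamma_1(C)>\gamma_2(C)$ if ${\rm x}={\rm opt}$. Then*

$$\sqrt n\big(M^{\rm x}[\hat C_n]-M^{\rm x}[C]\big)\xrightarrow{d}\mathcal N\big(0,(\sigma^{\rm x})^2\big),$$

*with $\sigma^{\rm x}$ given in (A.4). If $\sigma^{\rm x}>0$, then*

$$\frac{M^{\rm x}[\hat C_n]-M^{\rm x}[C]}{\hat V_n^{\rm x}}\xrightarrow{d}W .$$

*The same statements hold for $M^{\rm x}_{\rm rel}$, with $\hat V^{\rm x}_{{\rm rel},n}$ and the corresponding variance.*

Thus the intervals and tests of DDK remain valid, unchanged, when (1.1) is replaced by $\mathbb E\|X_1\|^4<\infty$.

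### 3.4 Confidence intervals without regularity conditions

For the optimal measure we now remove the two remaining hypotheses, $\gamma_1>\gamma_2$ and $\sigma^{\rm opt}>0$. Proposition 4.1 will show that this requires a different interval. Write $M=M^{\rm opt}[C]$, $\hat M_n=M^{\rm opt}[\hat C_n]$ and $\hat V_n=\hat V_n^{\rm opt}$.

Fix $\alpha\in(0,1)$, and let $q$ be the $(1-\alpha/2)$-quantile of $W$. Choose $Q>0$ with

$$\mathbb E\big(1+\mathbb B(1)^2-Q^2V^2\big)_+\le\alpha .$$

Such a $Q$ exists by dominated convergence. Like $q$, it depends only on $\alpha$ and $\nu$. Let $a_n\to\infty$ with $a_n=o(\sqrt n)$, for instance $a_n=\log n$. Define

$$\hat U_n=\Big(\int_I\lambda^2\|\hat C_n(\lambda)-\lambda\hat C_n\|_2^2\,d\nu(\lambda)\Big)^{1/2},\qquad \omega(L,\varepsilon)=\frac{\varepsilon^2(\gamma_1(L)+\varepsilon)}{\gamma_1(L)-\gamma_2(L)+\varepsilon},$$

with $\omega(L,0)=0$. Our interval is $\hat J_n=[\hat M_n-\hat h_n,\hat M_n+\hat h_n]$, where

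$$\hat h_n=\max\Big\{q\hat V_n,\ \min\big\{a_n\,\omega(\hat C_n,\hat U_n),\ 2Q\hat U_n\hat M_n^{1/2}+Q^2\hat U_n^2\big\}\Big\}.\tag{3.4}$$

The first term is the half-length used by DDK. The second bounds the linearization error, and the third comes from a confidence ball for $C$. Using a slowly diverging factor to pass between regular and robust critical values is an established device in econometrics (Andrews and Cheng, 2012).

**Assumption 3.5.** $\mathcal P$ is a class of laws satisfying Assumption 3.1 such that:

1. $\rho\le\bar\rho$ for a common non-increasing $\bar\rho$ with $\sum_k\bar\rho(2^k)<\infty$;
2. (3.1) holds with a common $c>0$;
3. the variables $\langle Z_1,A\rangle^2/\mathbb E\langle Z_1,A\rangle^2$ are uniformly integrable, over all laws in $\mathcal P$ and all $A\in\mathcal S_2$ with nonzero denominator.

This places no restriction on $C$. Centred Gaussian quadratic forms have kurtosis at most 15, so the class of *all* centred i.i.d. Gaussian sequences in $H$ qualifies. So do all Gaussian autoregressions of order one with scalar coefficient in a compact subset of $(-1,1)$.

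**Theorem 3.6.** *Suppose Assumption 3.1 holds, and let $\tau=\mathbb E\|G\|_2^2$.*

*(i) If $\tau>0$, then $\liminf_n\mathbb P(M\in\hat J_n)\ge1-\alpha$.*

*(ii) Under Assumption 3.5, $\liminf_n\inf_{\mathbb P\in\mathcal P}\mathbb P(M\in\hat J_n)\ge1-\alpha$.*

*(iii) In the setting of (i), and uniformly in the setting of (ii),*

$$\hat h_n=O_{\mathbb P}\big(\sqrt{M\tau/n}+\tau/n\big).$$

*(iv) If $\gamma_1(C)>\gamma_2(C)$ and $\sigma^{\rm opt}>0$, then $\mathbb P(\hat h_n=q\hat V_n)\to1$.*

The condition $\tau>0$ only excludes the case where $\sqrt n(\hat C_n-C)$ tends to zero in $\mathcal S_2$. Inverting $\hat J_n$ gives tests of asymptotic level at most $\alpha$ for exact as well as approximate separability. Outside case (iv) the interval may be conservative.

**Remark 3.7.** The order in (iii) cannot be improved. On $\mathbb R^2\otimes\mathbb R^2$ take independent Gaussian data with covariance $C_t={\rm Id}+\frac t2J\otimes J$, where $J={\rm diag}(1,-1)$. Then $M^{\rm opt}[C_t]=t^2$ for $0\le t<2$.

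For $t\in[0,1]$ and $t'=t+b/\sqrt n$, the two sample laws have Kullback–Leibler divergence $O(b^2)$. If $\alpha<1/2$ and $b$ is small, any uniformly valid interval therefore contains both $t^2$ and $t'^2$ with probability bounded away from zero. On that event its length is at least $2b\sqrt{M/n}+b^2/n$, where $M=t^2$.

## 4 Examples

### 4.1 Rough Gaussian surfaces

For independent Gaussian data with $\mu_j\asymp j^{-\beta}$, the conditions compare as follows.

| Statement | Range |
|---|---|
| Condition (1.1) holds | exactly $\beta>2$ |
| The invariance principle (3.2) holds | exactly $\beta>3/2$ |
| Assumption 3.1 holds | all $\beta>1$ |

Brownian motions observed at finitely many stations have $\beta=2$. They satisfy (3.2) but violate (1.1).

Matérn fields of smoothness $s$ on $[0,1]^2$ have $\beta=1+s$ (Widom, 1963). In particular, for the exponential kernel $\exp(-|x-y|)$, where $s=1/2$, the invariance principle (3.2) is false. Theorems 3.4 and 3.6 do not depend on it.

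### 4.2 Several optimal approximations

**Proposition 4.1.** *Suppose $q\,\|\lambda^{3/2}-\lambda^2\|_\nu<1$. For every $\epsilon>0$ there is a bounded, finite-dimensional, centred i.i.d. sequence with $\tau>0$ such that*

$$\limsup_n\mathbb P\big(|\hat M_n-M|\le q\hat V_n\big)\le\epsilon .$$

For $\nu$ uniform on $\{1/20,\dots,19/20\}$, the norm in the hypothesis is about $0.077$. Table 1 of DDK gives $q\approx9.9$ for $\alpha=0.1$, so the hypothesis holds. Without their uniqueness assumption, their nominal 90% interval can therefore have asymptotic coverage arbitrarily close to zero. For the same data, $\hat J_n$ is valid by Theorem 3.6(i).

## A Proofs and technical details

### A.1 Partial sums of $\rho$-mixing sequences

We use two published results.

**(PU)** (Peligrad and Utev, 2005.) Let $(Y_i)$ be real, stationary, ergodic, centred and square integrable, and adapted to a stationary filtration $(\mathcal F_i)$. Let $S_n$ be its partial sums, and suppose

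$$\Lambda=\sum_{k\ge0}2^{-k/2}\|\mathbb E(S_{2^k}|\mathcal F_0)\|_{L^2}<\infty.$$

Then $\|\max_{k\le n}|S_k|\|_{L^2}\le c_0\sqrt n(\|Y_1\|_{L^2}+\Lambda)$ with a universal $c_0$. Moreover, $\mathbb ES_n^2/n$ converges to some $\sigma^2$, and the partial sum process divided by $\sqrt n$ converges weakly to $\sigma\mathbb B$.

**(MPU)** (Merlevède et al., 2019, Theorem 4.1.) Consider a centred real triangular array with row partial sums $S_{k,n}$ of variance $\sigma_{k,n}^2$. Suppose that:

- the sum of the variances in row $n$ is $O(\sigma_{n,n}^2)$;
- Lindeberg's condition holds with norming $\sigma_{n,n}$;
- the maximal correlations, maximized over rows, satisfy $\sum_k\rho(2^k)<\infty$.

Then $S_{k_n(\cdot),n}/\sigma_{n,n}$ converges weakly to $\mathbb B$, where $k_n(t)=\min\{k:\sigma_{k,n}^2\ge t\sigma_{n,n}^2\}$.

The next lemma collects known facts; for part (c) see Bradley (1981). We include a proof because we need uniform constants. Let $\bar\rho$ be non-increasing, with $\rho\le\bar\rho\le1$ and $\sum_k\bar\rho(2^k)<\infty$. Throughout, $K$ denotes constants depending only on $\bar\rho$.

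**Lemma A.1.** *Let $Y_i=f(X_i)$ be real and centred with variance one.*

*(a) $\mathbb E\max_{k\le n}S_k^2\le Kn$.*

*(b) $\mathbb ES_n^2/n\to\sigma^2$ at a rate depending only on $\bar\rho$, and the normalized partial sum process converges to $\sigma\mathbb B$.*

*(c) If $\sigma=0$, then $\sup_n\mathbb ES_n^2<\infty$.*

*Proof.* Let $\mathcal F_i=\sigma(X_j:j\le i)$. Put $v(n)=\|S_n\|_{L^2}$, $u(n)=\|\mathbb E(S_n|\mathcal F_0)\|_{L^2}$ and $w(n)=v(n)^2/n$. For $1\le g\le n$, splitting off the first $g$ summands gives

$$u(n)\le2g+\bar\rho(g)v(n).$$

By stationarity, $|v(2n)^2-2v(n)^2|\le2v(n)u(n)$. Therefore

$$|w(2n)-w(n)|\le2g\,v(n)/n+\bar\rho(g)w(n).\tag{A.1}$$

Take $g=\lceil n^{1/4}\rceil$ and $\beta_n=g/\sqrt n+\bar\rho(g)$. The right side of (A.1) is at most $\beta_n(1+w(n))$. The sum $\sum_k\beta_{2^kn}$ is finite and tends to zero as $n\to\infty$.

It follows that $w(2^k)\le K$, and hence $2^{-k/2}u(2^k)\le K\beta_{2^k}$. Mixing implies ergodicity, so (PU) applies with $\Lambda\le K$. This proves (a) and the convergence statements in (b). Summing (A.1) gives the rate $|w(n)-\sigma^2|\le K\sum_k\beta_{2^kn}$.

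For (c), let $v(n)\ge1$ and take $g=\lceil\sqrt{v(n)}\rceil\le n$ in (A.1). This yields

$$w(2n)\ge w(n)\big(1-\psi(v(n))\big),\qquad \psi(x)=4/\sqrt x+\bar\rho(\lceil\sqrt x\rceil).$$

If $v$ is unbounded, choose $n$ with $\psi(v(n))\le1/4$. By induction, $v(2^kn)^2\ge(3/2)^kv(n)^2$, so $\sum_k\psi(v(2^kn))<\infty$. Thus $\sigma^2\ge w(n)\prod_k(1-\psi(v(2^kn)))>0$. ∎

**Lemma A.2.** *Let $Y_i=f(X_i)$ be centred and square integrable with values in a separable Hilbert space $\mathcal K$. Then $\mathbb E\max_{k\le n}\|S_k\|^2\le Kn\,\mathbb E\|Y_1\|^2$. The polygonal partial sum process, divided by $\sqrt n$, converges in $\mathcal C([0,1],\mathcal K)$ to a Brownian motion.*

*Proof.* Summing Lemma A.1(a) over an orthonormal basis gives the inequality. The long-run variance of $\langle Y_i,x\rangle$ is a quadratic form in $x$ bounded by $K\mathbb E\langle Y_1,x\rangle^2$. It therefore defines a trace-class covariance operator.

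Project on the first $N$ basis vectors. The projected processes are tight by Lemma A.1(b). Every limit point has Gaussian increments with the required covariance, by the Cramér–Wold device. Increments over separated intervals are independent because $\rho(k)\to0$, and path continuity extends this to adjacent intervals. So the projected processes converge.

By the maximal inequality, the remaining coordinates are negligible as $N\to\infty$, uniformly in $n$. Theorem 3.2 of Billingsley (1999) completes the proof. ∎

### A.2 Proof of Proposition 2.1

Let $D=\sum_jd_j\,e_j\otimes e_j$. For symmetric $B$ with entries $B_{jk}$ we have ${\rm Tr}[DB^2]=\sum_{j,k}\frac{d_j+d_k}2B_{jk}^2$. By Cauchy–Schwarz,

$$\langle A,B\rangle\le\|A\|_d\,({\rm Tr}[DB^2])^{1/2}.\tag{A.2}$$

Maximizing over symmetric finite-rank $B$ with $\|B\|_\infty\le1$ gives $\|A\|_1\le\|A\|_d$. Hence $\mathbb E\|G\|_1\le\kappa(G)$.

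For the lower bound, assume $m=\mathbb E\|G\|_1<\infty$.

*Step 1: a dual inequality.* We claim that every square integrable random $B\in\mathcal S_2^{\rm sym}$ satisfies

$$\mathbb E\langle G,B\rangle\le\sqrt3\,m\,\|\mathbb EB^2\|_\infty^{1/2}.\tag{A.3}$$

By approximation it suffices to treat $B=PBP$, where $P$ is a fixed finite-rank orthogonal projection. Let $s<\infty$ be the supremum of $\mathbb E\langle G,B\rangle$ over such $B$ with $\mathbb EB^2\le{\rm Id}$.

Write $PGP=\sum_ig_iA_i$ with finitely many independent standard normal $g_i$. For an admissible $B$, put $B_i=\mathbb E[g_iB]$ and $\tilde B=\sum_ig_iB_i$. Then $\mathbb E\langle G,\tilde B\rangle=\mathbb E\langle G,B\rangle$, and Bessel's inequality gives $\sum_iB_i^2\le{\rm Id}$. Moreover,

$$\mathbb E\tilde B^4=\sum_{i,j}\big(B_i^2B_j^2+B_iB_j^2B_i+B_iB_jB_iB_j\big)\le3\,{\rm Id}.$$

For the third sum we used $\sum_{i,j}\langle B_iB_jx,B_jB_ix\rangle\le\sum_{i,j}\|B_iB_jx\|^2\le\|x\|^2$.

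Let $B'$ arise from $\tilde B$ by truncating its eigenvalues to $[-l,l]$, where $l=\sqrt3/2$. Since $(|t|-l)_+\le t^2/(4l)$, we get $\mathbb E(\tilde B-B')^2\le{\rm Id}/4$. Hence $\mathbb E\langle G,B\rangle\le lm+s/2$. Taking the supremum gives $s\le\sqrt3m$, which is (A.3).

*Step 2: construction of the weights.* The set $\mathcal D=\{D\ge0:{\rm Tr}[D]\le1\}$ is convex and weakly compact in $\mathcal S_2^{\rm sym}$. The function

$$\Phi(B,D)=2\,\mathbb E\langle G,B\rangle-{\rm Tr}[D\,\mathbb EB^2]$$

is concave and $L^2$-continuous in $B$, and affine and weakly continuous in $D$. By (A.3), $\min_D\Phi(B,D)\le3m^2$ for each $B$. The minimax theorem (Sion, 1958) provides one $D\in\mathcal D$ with $\Phi(B,D)\le3m^2$ for all $B$.

Fix $\epsilon\in(0,1)$ and an injective $D_0\in\mathcal D$. The eigendecomposition of $D_\epsilon=(1-\epsilon)D+\epsilon D_0$ is a weight system $d$. In its basis, take $B_{jk}=2(1-\epsilon)G_{jk}/(d_j+d_k)$ for $j,k\le N$, and zero otherwise. Since $D\le D_\epsilon/(1-\epsilon)$,

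$$3m^2\ge\Phi(B,D)\ge(1-\epsilon)\sum_{j,k\le N}\frac{2\,\mathbb EG_{jk}^2}{d_j+d_k}.$$

Letting $N\to\infty$ and then $\epsilon\to0$ gives $\kappa(G)^2\le3m^2$.

Finally, the Gaussian zero–one law shows that $\|G\|_1$ is finite with probability zero or one. In the second case it is integrable by Fernique's theorem (Bogachev, 1998, Chapter 2), so $\kappa(G)<\infty$. ∎

### A.3 Proof of Theorem 3.2 and Corollary 3.3

*Theorem 3.2.* (i) Choose $d$ with $\mathbb E\|Z_1\|_d^2<\infty$. The space $\mathcal K_d=\{A\in\mathcal S_2^{\rm sym}:\|A\|_d<\infty\}$ is a separable Hilbert space. The $Z_i$ lie in it almost surely and are centred there. Lemma A.2 gives convergence in $\mathcal C([0,1],\mathcal K_d)$. By Proposition 2.1, $\mathcal K_d$ embeds continuously in $\mathcal S_1$, which yields (3.2).

(ii) Trace-norm balls are closed in $\mathcal S_2$. By the portmanteau theorem and Proposition 2.1, for every $t$,

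$$\limsup_n\mathbb P\big(\sqrt n\|\hat C_n-C\|_1\le t\big)\le\mathbb P(\|G\|_1\le t)=0.$$

(iii) Applying (3.1) to each matrix entry gives $\kappa(G)\ge\sqrt c\,\kappa(Z_1)$. Now combine (i) and (ii). ∎

*Corollary 3.3.* Take positive numbers $t_j\ge(\mathbb E\langle X_1,e_j\rangle^4)^{1/2}$ with $S=\sum_j\sqrt j\,t_j<\infty$, and set $d_j=\sqrt j\,t_j/S$. Since $\mathbb E\langle Z_1e_j,e_k\rangle^2\le t_jt_k$,

$$\mathbb E\|Z_1\|_d^2\le4\sum_{j\le k}\frac{t_jt_k}{d_j}=4S\sum_kt_k\sum_{j\le k}j^{-1/2}\le8S^2.$$

This proves (i) and the upper bound in (ii).

For the lower bound, let $b_{jk}=b_{kj}=k^{-1/2}$ if $k/2\le j<k\le N$, and let all other $b_{jk}$ vanish. Define $B_{jk}=b_{jk}\eta_j\eta_k$. By independence, $\mathbb EB^2$ is diagonal with entries $\sum_kb_{jk}^2\le3/2$. Also

$$\mathbb E\langle Z_1,B\rangle=\sum_{j,k}b_{jk}\sqrt{\mu_j\mu_k}\ge2\sum_{k=2}^N\frac{\lfloor k/2\rfloor}{\sqrt k}\mu_k\ge\frac23\sum_{k=2}^N\sqrt k\,\mu_k .$$

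By (A.2), the left side is at most $\kappa(Z_1)\|\mathbb EB^2\|_\infty^{1/2}\le\sqrt{3/2}\,\kappa(Z_1)$. Let $N\to\infty$ and use $(2/3)^{3/2}>1/2$. ∎

### A.4 A perturbation bound without a spectral gap

**Lemma A.3.** *Let $L,T\in\mathcal S_2$, and let $R=L-L^{\rm opt}$ for any optimal approximation. Then*

$$\big|M^{\rm opt}[L+T]-M^{\rm opt}[L]-2\langle R,T\rangle\big|\le6\,\omega(L,\|T\|_2).$$

*Proof.* Put $A=\Pi[L]$, $F=\Pi[T]$, $\varepsilon=\|T\|_2$, $\gamma_j=\gamma_j(L)$ and $\delta=\gamma_1-\gamma_2$. We may assume $\varepsilon>0$. Write $\Pi[L^{\rm opt}]=\gamma_1f\otimes e$ with unit singular vectors, so that $Ae=\gamma_1f$. The expression inside the absolute value equals $\varepsilon^2-\Xi$, where

$$\Xi=\|A+F\|_\infty^2-\gamma_1^2-2\gamma_1\langle Fe,f\rangle .$$

Testing $A+F$ against $e$ and $f$ shows $\Xi\ge0$.

For a unit vector $x$, let $s$ be the norm of $x^\perp=x-\langle x,e\rangle e$. Then $\|Ax\|^2\le\gamma_1^2-s^2(\gamma_1^2-\gamma_2^2)$. The operator

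$$Ax\otimes x-\gamma_1f\otimes e=\gamma_1f\otimes(\langle x,e\rangle x-e)+Ax^\perp\otimes x$$

has Hilbert–Schmidt norm at most $s(\gamma_1+\gamma_2)$. Expanding $\|(A+F)x\|^2$ therefore gives

$$\Xi\le\varepsilon^2+(\gamma_1+\gamma_2)\max_{0\le s\le1}(2s\varepsilon-s^2\delta)\le\varepsilon^2+2\gamma_1\min\{2\varepsilon,\varepsilon^2/\delta\}\le\varepsilon^2+\frac{6\gamma_1\varepsilon^2}{\delta+\varepsilon}.$$

Since $\varepsilon^2\le\omega(L,\varepsilon)$, the claim follows. ∎

We also need four properties of $\omega$.

- (W1) $\omega(L,\cdot)$ is non-decreasing.
- (W2) $\omega(L,t\varepsilon)\le t^2\omega(L,\varepsilon)$ for $t\ge1$.
- (W3) $\omega(\lambda L,\varepsilon)=\lambda^2\omega(L,\varepsilon/\lambda)\le\omega(L,\varepsilon)$ for $0<\lambda\le1$.
- (W4) If $\|L-L'\|_2\le t\varepsilon$, then $\omega(L,\varepsilon)\le(1+t)(1+2t)\,\omega(L',\varepsilon)$.

The first three follow directly from the definition. The last follows from $|\gamma_j(L)-\gamma_j(L')|\le\|L-L'\|_2$.

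### A.5 Proof of Theorem 3.4

Define the bounded linear map

$$\theta:\mathcal S_1\to\mathcal K=\mathcal S_2(H)\oplus\mathcal S_2(H_1)\oplus\mathcal S_2(H_2)\oplus\mathbb R,\qquad\theta(L)=(L,{\rm Tr}_2[L],{\rm Tr}_1[L],{\rm Tr}[L]).$$

The partial traces of $x\otimes x$ are positive with trace $\|x\|^2$, so $\|\theta(x\otimes x)\|\le2\|x\|^2$. Lemma A.2 therefore applies to $\theta(Z_i)$. With $T_n(\lambda)=\hat C_n(\lambda)-\lambda C$, the process $\sqrt n\,\theta(T_n(\cdot))$ converges to a Brownian motion in $\mathcal K$.

Each measure has the form $f\circ\theta$, where $f$ is Fréchet differentiable at $\theta(C)$ in the norm of $\mathcal K$:

- For $M^{\rm tr}$, take $f(L,L_1,L_2,t)=\|L-L_1\otimes L_2/t\|_2^2$ and note that ${\rm Tr}[C]>0$.
- $M^{\rm prod}$ is a quotient of continuous polynomials in the first component, with nonzero denominator at $C$.
- For $M^{\rm opt}$, use Lemma A.3 and $\gamma_1>\gamma_2$.

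Division by $\|L\|_2^2$ preserves differentiability at $C$. Let $g$ be the gradient of $f$ at $\theta(C)$, and put

$$\sigma^2=\lim_n\frac1n{\rm Var}\sum_{i\le n}\langle g,\theta(Z_i)\rangle.\tag{A.4}$$

By homogeneity, $F_n(\lambda)=\lambda^2f\big(\theta(C)+\theta(T_n(\lambda))/\lambda\big)$ equals $M^{\rm x}[\hat C_n(\lambda)]$ in the absolute case and $\lambda^2M_{\rm rel}^{\rm x}[\hat C_n(\lambda)]$ in the relative case. As $I$ is bounded away from zero, we have uniformly on $I\cup\{1\}$

$$\sqrt n\big(F_n(\lambda)-\lambda^2f(\theta(C))\big)=\lambda\langle g,\sqrt n\,\theta(T_n(\lambda))\rangle+o_{\mathbb P}(1)\xrightarrow{d}\sigma\lambda\mathbb B(\lambda).$$

In both cases the normalizer is $\|F_n(\lambda)-\lambda^2F_n(1)\|_\nu$. So numerator and normalizer, multiplied by $\sqrt n$, converge jointly to $\sigma(\mathbb B(1),V)$. ∎

### A.6 Proof of Theorem 3.6

We treat together a fixed law (the *fixed case*) and an arbitrary sequence of laws in $\mathcal P$ (the *uniform case*). In the uniform case $C,G,\tau,M$ depend on $n$. If $\tau=0$ there, (3.1) gives $Z_1=0$, so $\hat M_n=M$ and $\hat h_n=0$. We may therefore assume $\tau>0$.

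Put $\varepsilon_n=\sqrt{\tau/n}$ and $r_n=\omega(C,\varepsilon_n)$. By Lemma A.2,

$$T_n^*:=\sup_\lambda\|T_n(\lambda)\|_2=O_{\mathbb P}(\varepsilon_n).\tag{A.5}$$

In the uniform case this uses $\mathbb E\|Z_1\|_2^2\le\tau/c$.

*Step 1: scalar projections.* For $A$ with $\mathbb E\langle G,A\rangle^2>0$, define

$$\zeta_n(\lambda)=\frac{\sqrt n\langle T_n(\lambda),A\rangle}{(\mathbb E\langle G,A\rangle^2)^{1/2}},\qquad N_n(A)=\zeta_n(1),\qquad V_n(A)=\|\lambda(\zeta_n(\lambda)-\lambda\zeta_n(1))\|_\nu .$$

We claim that

$$(N_n(A),V_n(A))\xrightarrow{d}(\mathbb B(1),V),\qquad\mathbb EN_n(A)^2\to1.\tag{A.6}$$

In the fixed case, with $A$ fixed, this is Lemma A.1(b).

In the uniform case we allow $A=A_n$. Standardize $\langle Z_i,A_n\rangle$ to variance one. Its long-run variance lies in $[c,K]$. Lemma A.1(b) gives $\mathbb EN_n(A_n)^2\to1$ and

$$\max_{k\le n}|\sigma_{k,n}^2/\sigma_{n,n}^2-k/n|\to0.$$

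Assumption 3.5(3) gives Lindeberg's condition. So (MPU) applies, and $k_n(t)/n\to t$. By Lemma A.1(a),

$$\mathbb E(\zeta_n(\lambda)-\zeta_n(\lambda'))^2\le(K/c)(|\lambda-\lambda'|+1/n).$$

This bound removes the time change, so the finite-dimensional distributions of $\zeta_n$ converge to those of $\mathbb B$. It also allows $\zeta_n$ to be approximated in $L^2(\nu)$ by step functions on a fixed grid. This proves (A.6).

The sequences were arbitrary, and (A.6) makes $N_n(A_n)^2$ uniformly integrable. Hence, for every continuous $\varphi$ with $|\varphi(x,v)|\le{\rm const}\,(1+x^2)$,

$$\sup_{\mathbb P\in\mathcal P}\sup_A\big|\mathbb E\varphi(N_n(A),V_n(A))-\mathbb E\varphi(\mathbb B(1),V)\big|\to0.\tag{A.7}$$

*Step 2: the confidence ball.* We show that

$$\limsup_n\mathbb P\big(\|T_n(1)\|_2\ge Q\hat U_n\big)\le\alpha,\qquad\varepsilon_n=O_{\mathbb P}(\hat U_n).\tag{A.8}$$

Let $A_j$ be orthonormal eigenvectors of the covariance of $G$, belonging to its positive eigenvalues $\tau w_j$. Then $\sum_jw_j=1$. In the uniform case, (3.1) forces $Z_1$ to lie in their closed span, so

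$$\|T_n(1)\|_2^2=\varepsilon_n^2\sum_jw_jN_n(A_j)^2,\qquad\hat U_n^2=\varepsilon_n^2\sum_jw_jV_n(A_j)^2 .$$

Markov's and Jensen's inequalities, together with (A.7), give

$$\mathbb P\big(\|T_n(1)\|_2\ge Q\hat U_n\big)\le\sum_jw_j\,\mathbb E\big(1+N_n(A_j)^2-Q^2V_n(A_j)^2\big)_+\le\alpha+o(1),$$

$$\mathbb P\big(\hat U_n^2\le t\varepsilon_n^2\big)\le\sum_jw_j\,\mathbb Ee^{1-V_n(A_j)^2/t}\to\mathbb Ee^{1-V^2/t}.$$

The last expression tends to zero as $t\downarrow0$, which proves (A.8).

In the fixed case, Lemma A.2 shows that $(\|T_n(1)\|_2^2,\hat U_n^2)/\varepsilon_n^2$ converges weakly to $(\sum_jw_jN_j^2,\sum_jw_jV_j^2)$. Here each $(N_j,V_j)$ is distributed as $(\mathbb B(1),V)$. Apply the same two inequalities to the limit and use the portmanteau theorem for closed sets.

*Step 3: linearization.* Choose any optimal approximation of $C$. Put $R=C-C^{\rm opt}$ and $\ell_n(\lambda)=2\langle R,T_n(\lambda)\rangle$. Apply Lemma A.3 at $\lambda C$, and use (W1)–(W3) and (A.5). This gives

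$$\sup_{0<\lambda\le1}\big|M^{\rm opt}[\hat C_n(\lambda)]-\lambda^2M-\lambda\ell_n(\lambda)\big|\le6\,\omega(C,T_n^*)=O_{\mathbb P}(r_n).$$

Consequently,

$$\hat M_n-M=\ell_n(1)+O_{\mathbb P}(r_n),\qquad\hat V_n=\|\lambda(\ell_n(\lambda)-\lambda\ell_n(1))\|_\nu+O_{\mathbb P}(r_n).\tag{A.9}$$

Let $t\ge1$. On the event $\{T_n^*\le t\varepsilon_n,\ \varepsilon_n\le t\hat U_n\}$, properties (W4), (W1) and (W2) give $r_n\le(1+t)(1+2t)t^2\omega(\hat C_n,\hat U_n)$. By (A.5) and (A.8), therefore,

$$r_n=O_{\mathbb P}\big(\omega(\hat C_n,\hat U_n)\big).\tag{A.10}$$

*Step 4: coverage.* Put $s_n=2(\mathbb E\langle G,R\rangle^2/n)^{1/2}$. Every subsequence has a further subsequence along which either $s_n/r_n\to\infty$ or $s_n=O(r_n)$. It suffices to prove coverage in these two situations.

If $s_n/r_n\to\infty$, then (A.6) with $A=R$ and (A.9) give $(\hat M_n-M)/\hat V_n\xrightarrow{d}W$. Since $\hat h_n\ge q\hat V_n$, the lower limit of the coverage is at least $1-\alpha$.

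If $s_n=O(r_n)$, we claim that $\ell_n(1)=O_{\mathbb P}(r_n)$.

- In the uniform case, $\mathbb E\ell_n(1)^2\le Ks_n^2/c$ by Lemma A.1(a) and (3.1).
- In the fixed case with $s_n>0$, the claim follows from (A.6).
- In the fixed case with $s_n=0$, Lemma A.1(c) gives $\ell_n(1)=O_{\mathbb P}(1/n)$, while $r_n\ge\tau/n$.

By (A.9), (A.10) and $a_n\to\infty$, it follows that

$$\mathbb P\big(|\hat M_n-M|\le a_n\,\omega(\hat C_n,\hat U_n)\big)\to1 .$$

Next, $(M^{\rm opt})^{1/2}$ is the distance to a set and is therefore 1-Lipschitz. On the event $\{\|T_n(1)\|_2\le Q\hat U_n\}$ we thus have

$$|\hat M_n-M|\le2Q\hat U_n\hat M_n^{1/2}+Q^2\hat U_n^2 .$$

By (A.8), both bounds hold simultaneously with probability at least $1-\alpha-o(1)$. Then $|\hat M_n-M|$ is at most the minimum in (3.4). This proves (i) and (ii).

*Step 5: length.* The Lipschitz property also gives

$$\hat V_n\le2\big(2\sqrt M\,T_n^*+(T_n^*)^2\big),\qquad\hat M_n^{1/2}\le\sqrt M+T_n^* .$$

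Moreover $\hat U_n\le2T_n^*$. Together with (A.5), these bounds prove (iii).

Under the conditions of (iv), $a_n\omega(\hat C_n,\hat U_n)=O_{\mathbb P}(a_n/n)=o_{\mathbb P}(n^{-1/2})$, whereas $\sqrt n\,\hat V_n\xrightarrow{d}\sigma^{\rm opt}V>0$. So the maximum in (3.4) equals $q\hat V_n$ with probability tending to one. ∎

### A.7 Proof of Proposition 4.1

Let $H_1=H_2=\mathbb R^r$ with $r\ge2$ and standard basis $(u_j)$. Let the $X_i$ be independent and uniform on $\{\pm u_j\otimes u_j:j\le r\}$, so that $\tau>0$. With $P_j$ the projection on $u_j$, we can write

$$\hat C_n(\lambda)=\sum_j\big(\lambda/r+\delta_j(\lambda)\big)P_j\otimes P_j,\qquad\sum_j\delta_j(\lambda)=0 .$$

The $P_j$ are orthonormal in $\mathcal S_2$, so the coefficients are the singular values of $\Pi[\hat C_n(\lambda)]$. Hence, uniformly in $\lambda$,

$$M^{\rm opt}[\hat C_n(\lambda)]-\lambda^2M=-\frac{2\lambda}r\max_j\delta_j(\lambda)+O_{\mathbb P}(1/n).$$

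By Donsker's theorem, $\sqrt{nr}\max_j\delta_j$ converges weakly to $m_r=\max_j\mathbb B_j-r^{-1}\sum_j\mathbb B_j$, where the $\mathbb B_j$ are independent Brownian motions. The portmanteau theorem gives

$$\limsup_n\mathbb P\big(|\hat M_n-M|\le q\hat V_n\big)\le\mathbb P\big(m_r(1)\le q\,\|\lambda(m_r(\lambda)-\lambda m_r(1))\|_\nu\big).$$

As $r\to\infty$, $m_r(1)/\sqrt{2\log r}\to1$ in $L^2$. By Brownian scaling and Fubini's theorem, $m_r(\lambda)/\sqrt{2\log r}\to\sqrt\lambda$ in $L^2(\mathbb P\otimes\nu)$. Since $q\|\lambda^{3/2}-\lambda^2\|_\nu<1$, the probability on the right tends to zero. Choosing $r$ large completes the proof. ∎
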